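\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathrm d}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\nor}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Conditional Liouville Theorems for Axisymmetric Navier--Stokes Flows with No Prescribed Rate of Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an axisymmetric stationary Navier--Stokes flow in $\R^3$, with swirl and with finite Dirichlet energy, is trivial if Hardy's inequality can be reversed outside a sequence of large balls. This hypothesis prescribes no rate of decay. It holds whenever the gradient decays one power faster than the velocity. In exterior domains, the same condition at all large radii is necessary and sufficient for decay like $1/|x|$.
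\end{abstract}

\section{Introduction}

Viscosity turns the kinetic energy of a fluid into heat. A steady flow on which no force acts can therefore persist only by drawing energy from infinitely far away, and one expects that a fluid at rest at infinity has no such supply. This paper studies that expectation for the stationary Navier--Stokes equations
\begin{align}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \div u=0 .
\end{align}
A smooth solution in $\R^3$, or in the closed exterior of a ball, is a \textit{$D$-solution} if
\begin{align*}
\int|\nabla u|^2\dd x<\infty,\qquad \lim_{|x|\to\infty}u(x)=0 .
\end{align*}
The Liouville problem asks whether every $D$-solution in $\R^3$ is zero. Its exterior counterpart asks whether every $D$-solution decays like $1/|x|$, as the physically reasonable solutions of Finn \cite{F} do. Both questions are open; see Chapter X of \cite{G}.

Most work on the first question assumes that the flow is small at infinity. A $D$-solution lies in $\mathrm L^6$, which corresponds to decay like $|x|^{-1/2}$. Galdi \cite{G} proves that $u\equiv0$ if $u\in \mathrm L^{9/2}$, which corresponds to $|x|^{-2/3}$, and Chae and Wolf \cite{CW} improve this by a logarithm. Seregin \cite{S}, Bang and Yang \cite{BY}, and Coiculescu and Yang \cite{CY} restrict the growth of antiderivatives of $u$. For the vorticity $\omega$, Llerena \cite{L} treats the borderline decay $|x|^{-5/3}$, and Wu \cite{Wu} allows $\omega\in \mathrm L^{s,\infty}$ for $9/5\le s\le1.87$. In another direction, Chae assumes that $\Delta u\in \mathrm L^{6/5}$ in \cite{C1}, and compares the velocity with the head pressure in \cite{C2}.

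The problem is open even for \textit{axisymmetric} flows, those for which $p$ and the cylindrical components $u_r,u_\theta,u_z$ do not depend on $\theta$. It is solved when the swirl $u_\theta$ vanishes \cite{KNSS,KPR1}. With swirl, the known pointwise decay is $r^{-1/2}$ up to a logarithm, while the criteria of Wang \cite{Wa}, Zhao \cite{Z}, and Wang and Yang \cite{WY} require slightly more than $r^{-2/3}$.

Our aim is to treat flows with swirl over the whole range of decay that finite Dirichlet energy permits. Set
\begin{align*}
T(R):=\int_{|x|>R}|\nabla u|^2\dd x,\qquad E(R):=\int_{|x|>R}\frac{|u|^2}{|x|^2}\dd x .
\end{align*}
Hardy's inequality says that $E(R)\le4T(R)$. We consider the reverse inequality
\begin{align}\label{reverse}
T(R)\le\Lambda\left(E(R)+R^{-1}\right),
\end{align}
where $\Lambda$ may be arbitrarily large. It is the analogue of Caccioppoli's inequality for the Stokes system. It restricts the length scale on which $u$ varies, and does not restrict the size of $u$.

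\begin{theorem}\label{FIRST}
Suppose $u$ is an axisymmetric $D$-solution in $\R^3$. For every $\eta>0$ there is a constant $C_\eta$ such that
\begin{align}\label{hardy}
E(R)\le\eta\,T(R)+C_\eta R^{-1},\qquad \forall R\ge2 .
\end{align}
Moreover, if Equation \eqref{reverse} holds for some $\Lambda$ along some sequence $R\to\infty$, then $u\equiv0$.
\end{theorem}

\begin{theorem}\label{SECOND}
Suppose $u$ is an axisymmetric $D$-solution in the exterior of a ball. Then $|u(x)|=O(|x|^{-1})$ if and only if Equation \eqref{reverse} holds for some $\Lambda$ and all large $R$. Moreover, if in this case $u$ solves Equation \eqref{NS} outside a smooth bounded body and vanishes on its boundary, then $u\equiv0$.
\end{theorem}

\begin{corollary}\label{THIRD}
Suppose $u$ is an axisymmetric $D$-solution in $\R^3$ or in the exterior of a ball.
\begin{enumerate}
\item[(a)] If $R\sup_{|x|\ge R}|\nabla u|\le\Lambda\sup_{|x|\ge R}|u|$ for all large $R$, then $u\equiv0$ in the first case and $|u|=O(|x|^{-1})$ in the second.
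\item[(b)] If $\frac12<a<1$ and $\fint_{R<|x|<2R}|\nabla u|^2=O(R^{-2a-2})$, then $\fint_{R<|x|<2R}|u|^2=o(R^{-2a})$.
\end{enumerate}
\end{corollary}

Part (b) excludes a homogeneous or discretely self-similar leading term of order $|x|^{-a}$, with gradient of order $|x|^{-a-1}$, for every $a\in(\frac12,1)$. For such flows in $\R^3$, Galdi's criterion covers $a>\frac23$ and Wu's covers $a\ge\frac{113}{187}\approx0.604$. Chae's criterion in \cite{C1} reaches every $a>\frac12$, but only with a matching bound on second derivatives, about which we assume nothing. In Theorem \ref{SECOND} there is no condition on the size of the data, the force on the body, or the flux through its boundary.

We do not solve the Liouville problem, even under axial symmetry, because we cannot show that Equation \eqref{reverse} always holds. Nor do our theorems contain the criteria above, which need no symmetry. The unconditional conclusion is that a nontrivial axisymmetric $D$-solution in $\R^3$ must satisfy $T(R)/E(R)\to\infty$, so it must develop ever finer structure at infinity.

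The proof has two parts. A virial identity bounds the whole velocity by the swirl and the positive part of the head pressure. We then show that neither survives at large scales. Rescaling by the size of the swirl produces a steady Euler flow in $H^1_{loc}$. By the maximum principle, the level curves of its swirl run to infinity. The head pressure vanishes along them, so the flow there is Beltrami, and an unbounded axisymmetric Beltrami tube has infinite enstrophy.

Virial identities that use the sign of the head pressure go back to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}, and Jiu and Xin \cite{JX} use a cylindrical identity for Euler flows without swirl. Playing Bernoulli's law for an Euler limit against the maximum principle is the strategy of Korobkov, Pileckas, and Russo \cite{KPR2}. Blow-downs at the fixed rate $|x|^{-2/3}$ appear in \cite{L} and, as reported there, in the first version of \cite{Wu}.

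The next section contains the virial estimate. Section 3 studies the Euler limits, and Section 4 proves the theorems. A compactness lemma is proved in the appendix. We write $A_R=\{R<|x|<2R\}$ and $f_+=\max(f,0)$. Constants, including those in $\lesssim$, may depend on $u$ but never on $R$.

\section{Estimates for the Navier--Stokes System}

From now on $u$ is an axisymmetric $D$-solution in $\{|x|\ge1\}$. This includes the case of $\R^3$, and every exterior problem reduces to it by scaling. Spatial integrals with no indicated domain are taken over this set.

\subsection{The Head Pressure and the Swirl}

By Theorem X.5.1 of \cite{G}, the pressure tends to a constant at infinity, which we take to be zero. The head pressure $Q=p+\frac12|u|^2$ and the swirl $\Gamma=ru_\theta$ satisfy
\begin{gather}
\nabla Q=u\times\omega-\curl\omega,\label{gradQ}\\
\Delta Q-u\cdot\nabla Q=|\omega|^2,\qquad \Delta\Gamma-\frac2r\partial_r\Gamma-u\cdot\nabla\Gamma=0 .\notag
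\end{gather}
Thus $Q$ obeys the maximum principle. In particular, $Q\le0$ if $u$ is a $D$-solution in all of $\R^3$. The function $\Gamma$ vanishes on the axis and obeys the maximum and minimum principles away from it. The stream function is defined by $\partial_r\psi=ru_z$ and $\partial_z\psi=-ru_r$, with $\psi=0$ on the upper half-axis. It is constant on the lower half-axis.

The Sobolev inequality on annuli and Hardy's inequality give
\begin{align}\label{L6}
\sum_{k\ge0}\nor u_{\mathrm L^6(A_{2^kR})}^2\lesssim T(R).
\end{align}

\begin{lemma}\label{PRESSURE}
For $R\ge1$ we have
\begin{gather*}
\left|\fint_{\partial B_R}Q\right|\le\int_{|x|>R}\frac{|u||\omega|}{|x|^2}\dd x,\\
\nor{Q-(Q)_{A_R}}_{\mathrm L^2(A_R)}\lesssim\left(R^{\frac12}\nor u_{\mathrm L^6(A_R)}+1\right)\nor\omega_{\mathrm L^2(A_R)} .
\end{gather*}
Consequently $\nor Q_{\mathrm L^2(A_R)}\lesssim R^{\frac12}T(R)+T(R)^{\frac12}$.
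\end{lemma}

\begin{proof}
The flux of $\curl\omega$ through a sphere is zero. The first estimate therefore follows by integrating the radial component of Equation \eqref{gradQ} from infinity. For the second, use the inequality $\nor{f-(f)_{A_R}}_{\mathrm L^2}\lesssim\nor{\nabla f}_{H^{-1}}$, which is dual to Theorem III.3.1 of \cite{G}, together with
\[
\nor{u\times\omega}_{H^{-1}}\lesssim\nor{u\times\omega}_{\mathrm L^{6/5}}\lesssim R^{\frac12}\nor u_{\mathrm L^6}\nor\omega_{\mathrm L^2}
\]
on $A_R$. The last claim follows from Hardy's inequality and Equation \eqref{L6}.
\end{proof}

\subsection{A Virial Inequality}

We measure the swirl and the positive part of the head pressure by
\begin{align*}
M(R):=\max_{1\le|x|\le R}|\Gamma|,\quad S(R):=\sum_{k\ge0}\frac{M(2^kR)^2}{2^kR},\quad P(R):=\int\frac{Q_+}{R^2+|x|^2}\dd x .
\end{align*}

\begin{lemma}\label{VIRIAL}
For $R\ge2$ and $0<\tau<1$, with a constant independent of $\tau$,
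\begin{align*}
E(R)\lesssim\tau^{\frac23}T(R)+\tau^{-2}\left(S(R)+P(R)+R^{-1}\right).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Sigma=(\frac12|u|^2-Q)I-u\otimes u$. Equation \eqref{NS} says that
\[
\int\Sigma:\nabla Y\dd x=\int u\cdot\Delta Y\dd x
\]
for every smooth field $Y$ with compact support in $\{|x|>1\}$. Put
\begin{align*}
W=R^2+r^2+\tfrac14z^2,\qquad X=W^{-1}(x_1,x_2,0).
\end{align*}
We have $\Sigma_{11}+\Sigma_{22}=u_z^2-2Q$, $2\Sigma_{rr}=u_z^2+u_\theta^2-u_r^2-2Q$, and $\Sigma_{rz}=-u_ru_z$. Hence
\begin{align*}
W^2\,\Sigma:\nabla X&=(u_z^2-2Q)\left(R^2+\tfrac14z^2\right)+r^2u_r^2+\tfrac12rzu_ru_z-\Gamma^2\\
&\ge\tfrac12r^2u_r^2+\tfrac18z^2u_z^2-\Gamma^2-2WQ_+ .
\end{align*}
Moreover, $\Delta X=(\Delta W^{-1}-4W^{-2})(x_1,x_2,0)$, so
\[
W^2|u\cdot\Delta X|\le C|ru_r|\le\tfrac14r^2u_r^2+C^2 .
\]

Take $Y=\zeta X$, where $0\le\zeta\le1$ is a standard cut-off equal to one for $2\le|x|\le L$ and supported in $1<|x|<2L$. The terms with derivatives of $\zeta$ are $O(R^{-2})$ on $A_1$. On $A_L$ they are bounded by a multiple of
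\[
\int_{A_L}\left(L^{-2}(|Q|+|u|^2)+L^{-3}|u|\right)\dd x,
\]
which tends to zero as $L\to\infty$ by Lemma \ref{PRESSURE}. Since $\int W^{-2}\lesssim R^{-1}$ and $\int\Gamma^2W^{-2}\lesssim S(R)$, we obtain
\begin{align*}
\int_{|x|>R}\frac{r^2u_r^2+r^2u_\theta^2+z^2u_z^2}{|x|^4}\dd x\lesssim S(R)+P(R)+R^{-1}.
\end{align*}
Where $\min(r,|z|)\ge\tau|x|$, the integrand is at least $\tau^2|u|^2/|x|^2$. The remaining set fills a fraction $O(\tau)$ of each annulus. By H\"older's inequality and Equation \eqref{L6}, it contributes at most $C\tau^{2/3}T(R)$ to $E(R)$.
\end{proof}

\section{Blow-Down Limits}

\subsection{Compactness}

Given sequences $R_j\to\infty$ and $\lambda_j\to\infty$, define
\begin{align*}
v_j(x)&=\frac{R_j}{\lambda_j}u(R_jx),& Q_j(x)&=\frac{R_j^2}{\lambda_j^2}Q(R_jx),\\
\Gamma_j(x)&=\frac{\Gamma(R_jx)}{\lambda_j},& \psi_j(x)&=\frac{\psi(R_jx)}{\lambda_jR_j}.
\end{align*}
Then $v_j$ solves the stationary Navier--Stokes equations with viscosity $1/\lambda_j$. Let $G$ be either $\{|x|>1\}$ or $\R^3\setminus\{0\}$, and let $\Pi$ be its open meridian section in the half-plane $\{(r,z):r>0\}$. By \textit{circles} and \textit{rays} we mean the polar coordinate lines of $\Pi$, and $C_\rho$ denotes the circle $|x|=\rho$. We use precise representatives of Sobolev functions. These are locally absolutely continuous on almost every circle and ray, with derivative given by the weak gradient (Section 4.9 of \cite{EG}). Finally, set
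\begin{align*}
w(\rho):=\min\left\{\rho^{\frac32},\rho^{-\frac14}\right\}.
\end{align*}

\begin{lemma}\label{COMPACT}
Suppose that
\begin{align}\label{bound}
\sup_j\int_{G\cap\{|x|>1/R_j\}}|\nabla v_j|^2\,w(|x|)\dd x<\infty .
\end{align}
Then the following hold along a subsequence, with constants depending on this supremum.
\begin{enumerate}
\item[(i)] $v_j\rightharpoonup v$ in $H^1_{loc}(G)$ and $Q_j\to\bar Q$ in $\mathrm L^2_{loc}(G)$. We have $\int_G|v|^2|x|^{-2}w(|x|)\dd x<\infty$ and, for $R\ge1$,
\begin{align*}
\nor{\nabla v}_{\mathrm L^2(A_R)}+\nor v_{\mathrm L^6(A_R)}&\lesssim R^{\frac18},\\
\nor{\nabla\bar Q}_{\mathrm L^{3/2}(A_R)}+\nor{\bar Q}_{\mathrm L^3(A_R)}&\lesssim R^{\frac14}.
\end{align*}
\item[(ii)] $\Gamma_j\to\bar\Gamma$ and $\psi_j\to\bar\psi$ locally uniformly in $G$. Both limits vanish on the axis, and $|\bar\psi|\lesssim r^{\frac32}|x|^{\frac18}$ when $r\le1$ and $|x|\ge4$.
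\item[(iii)] $Q_j\to\bar Q$ locally uniformly on almost every circle and almost every ray.
\item[(iv)] $\bar\Gamma,\bar\psi,\bar Q\in W^{1,2}_{loc}(\Pi)$. With $\bar\omega=\curl v$, we have almost everywhere
\begin{align}\label{euler}
\D\bar\psi\wedge\D\bar\Gamma=0,\qquad \D\bar Q=-\frac{\bar\omega_\theta}{r}\,\D\bar\psi+\frac{\bar\Gamma}{r^2}\,\D\bar\Gamma .
\end{align}
\end{enumerate}
\end{lemma}

The proof is in the appendix. For the rest of this section we fix such a limit, and we write $U=(\bar\Gamma,\bar\psi,\bar Q)$.

By Equation \eqref{euler}, the wedge product of the differentials of any two components of $U$ vanishes. For $f,g\in W^{1,2}_{loc}$ we have $\D(g\,\D f)=\D g\wedge\D f$ in distributions, and $\Pi$ is simply connected. Hence, if $\Phi$ is smooth with bounded gradient and $f$ is a component of $U$, then
\begin{align}\label{exact}
\Phi(U)\,\D f=\D\Theta\qquad\text{for some }\Theta\in W^{1,1}_{loc}(\Pi).
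\end{align}
This is the only form of Bernoulli's law that we need.

\subsection{The Swirl}

\begin{proposition}\label{SWIRL}
Let $0<\alpha<\beta$. If the set $\{\bar\Gamma>\beta\}\subset\Pi$ has an unbounded component, then
\begin{align*}
\int_{\{\alpha<\bar\Gamma<\beta\}}|\bar\omega|^2\dd x=\infty .
\end{align*}
\end{proposition}

\begin{proof}
Let $V$ be the unbounded component, and let $V_0$ be the component of $\{\bar\Gamma<\alpha\}$ that borders the upper half-axis. Every large circle $C_\rho$ contains a compact arc $\gamma_\rho$ running from $V_0$ to $V$. Write $\bar\omega_m=\bar\omega_re_r+\bar\omega_ze_z$, so that $|\nabla\bar\Gamma|=r|\bar\omega_m|$.

\paragraph{Step 1: A Conserved Measure}
For almost every large $\rho$, define a finite signed measure $m_\rho$ on $\mathcal O=(\alpha,\beta)\times\R^2$ by
\begin{align*}
\int_{\mathcal O}\Phi\dd m_\rho=\int_{\gamma_\rho}\Phi(U)\dd\bar\Gamma .
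\end{align*}
Since $\bar\Gamma$ passes from below $\alpha$ to above $\beta$ along the arc, $m_\rho(\mathcal O)=\beta-\alpha$.

Let $\Phi\in C_c^\infty(\mathcal O)$, and let $\Theta$ be the primitive of $\Phi(U)\,\D\bar\Gamma$ from Equation \eqref{exact}. It is constant on $V$ and on $V_0$. For almost every $\rho$, the integral above is the difference of these two constants. Using a countable dense family of functions $\Phi$, we conclude that $m_\rho$ equals a fixed nonzero measure $m$ for almost every large $\rho$.

Now average over $\rho\in(R,2R)$ and recall that $\D x=2\pi r\dd r\dd z$. For every Borel set $Y\subset\mathcal O$ and every large $R$, we get
\begin{align}\label{mass}
|m|(Y)\le\frac1{2\pi R}\int_{A_R\cap\{U\in Y\}}|\bar\omega_m|\dd x .
\end{align}

\paragraph{Step 2: The Support of the Measure}
Fix $h>0$, and let $Y$ be the part of $\mathcal O$ where the third coordinate exceeds $h$ in absolute value. By Lemma \ref{COMPACT}(i), the set $A_R\cap\{|\bar Q|>h\}$ has volume $O(R^{3/4})$. The right-hand side of Equation \eqref{mass} is thus $O(R^{-1+\frac18+\frac38})$, which tends to zero. So $m$ is concentrated where the third coordinate vanishes.

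Next, fix one arc $\gamma_\rho$ with $m_\rho=m$, and parametrize it by arclength $t$. The measure $m$ is the image under $U$ of $\bar\Gamma'(t)\dd t$, restricted to $\mathcal O$. Almost every $t$ with $\bar\Gamma'(t)\ne0$ belongs to one of the sets
\begin{align*}
N_n=\left\{t:\ |\bar\psi(t')-\bar\psi(t)|\le n|\bar\Gamma(t')-\bar\Gamma(t)|\ \text{ whenever }|t'-t|\le\tfrac1n\right\}.
\end{align*}
Cut $N_n$ into pieces of diameter at most $1/n$. On each piece $\bar\psi=\Psi(\bar\Gamma)$ for some $n$-Lipschitz function $\Psi:\R\to\R$. There are countably many pieces and $m\neq0$. Therefore, for some $n$ and some such $\Psi$, the set
\begin{align*}
Y_0=\{(s,\Psi(s),0):\ \alpha<s<\beta\}
\end{align*}
has $|m|(Y_0)>0$.

\paragraph{Step 3: The Enstrophy of a Beltrami Tube}
Let $Z=\{U\in Y_0\}$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence $\nabla\bar Q=0$ and $|\nabla\bar\psi|\le n|\nabla\bar\Gamma|$ almost everywhere on $Z$. Equation \eqref{euler} then gives
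\begin{align*}
\frac\alpha r|\bar\omega_m|\le n|\bar\omega_\theta||\bar\omega_m|\le n|\bar\omega|^2\qquad\text{almost everywhere on }Z .
\end{align*}
Since $r<2R$ in $A_R$, Equation \eqref{mass} yields
\begin{align*}
\int_{Z\cap A_R}|\bar\omega|^2\dd x\ge\frac{\pi\alpha}n|m|(Y_0)
\end{align*}
for every large $R$. Summing over dyadic $R$ proves the proposition.
\end{proof}

\subsection{The Head Pressure}

The next proposition is needed only in exterior domains, where $Q$ may be positive.

\begin{proposition}\label{HEAD}
If $G=\R^3\setminus\{0\}$ and $\bar\Gamma\equiv0$, then $\bar Q\le0$ almost everywhere.
\end{proposition}

\begin{proof}
Suppose that $\{\bar Q>4t\}$ has positive measure for some $t>0$. Choose smooth functions $F,\chi:\R\to[0,1]$ such that $F=0$ on $(-\infty,t]$, $F=1$ on $[2t,\infty)$, $\chi=0$ on $[-1,1]$, and $\chi=1$ outside $[-2,2]$.

\paragraph{Step 1: A Primitive that Vanishes near the Axis}
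We have
\[
\max_{\partial B_\rho}|\bar\psi|\le\int_{\partial B_\rho}|v|\lesssim\rho\nor v_{\mathrm L^2(\partial B_\rho)} .
\]
Since $\int_{B_1}|v|^2|x|^{-1/2}\dd x<\infty$, the right-hand side tends to zero along a sequence $\rho\to0$. So for each $c\in\{1,\frac12,\frac13,\dots\}$, a single component $N_c$ of $\{|\bar\psi|<c\}$ borders both half-axes and contains arbitrarily small circles. By Equation \eqref{exact} there is $\Theta_c$ with
\begin{align*}
\D\Theta_c=\chi(\bar\psi/c)\,\D F(\bar Q),\qquad \Theta_c=0\ \text{ on }N_c .
\end{align*}
Call a circle or ray \textit{good} if Lemma \ref{COMPACT}(iii) holds on it, and if $\bar Q$ and every $\Theta_c$ are locally absolutely continuous on it and satisfy this identity. Almost every circle and ray is good.

The form $\D\Theta_c$ vanishes unless $\bar Q>t$ and $|\bar\psi|>c$. For large $R$, Lemma \ref{COMPACT} shows that the part of $A_R$ where both inequalities hold has volume $O(R^{3/4})$, and that $r\gtrsim R^{-1/12}$ on it. With constants depending on $c$ and $t$, H\"older's inequality gives
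\begin{align*}
\frac1R\int_R^{2R}\int_{C_L}|\nabla\Theta_c|\dd\ell\dd L\lesssim R^{-1+\frac1{12}+\frac14}\nor{\nabla\bar Q}_{\mathrm L^{3/2}(A_R)}\lesssim R^{-\frac5{12}} .
\end{align*}
Since $\Theta_c=0$ near the ends of each circle, there are good circles with
\begin{align}\label{far}
L\to\infty,\qquad \sup_{C_L}|\Theta_c|\to0 .
\end{align}

\paragraph{Step 2: The Choice of a Ray}
By Lemma \ref{COMPACT}(i), both $|\nabla\bar Q||x|^{-2}$ and $|\bar Q||x|^{-3}$ are integrable at infinity. Hence $\bar Q\to0$ along almost every ray. Also, $\nabla\bar Q=0$ almost everywhere on $\{\bar\psi=0\}$, by Equation \eqref{euler} with $\bar\Gamma=0$. We may therefore choose a good ray $\ell_0$ such that:
\begin{itemize}
\item $\bar Q(x_0)>4t$ at some point $x_0\in\ell_0$;
\item $\bar Q<t$ on $\ell_0$ from some farther point $x_1$ onward;
\item $\nabla\bar Q=0$ almost everywhere on $\ell_0\cap\{\bar\psi=0\}$.
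\end{itemize}
Dominated convergence on the segment from $x_0$ to $x_1$ gives
\begin{align}\label{one}
\lim_{c\to0}\left(\Theta_c(x_0)-\Theta_c(x_1)\right)=F(\bar Q(x_0))-F(\bar Q(x_1))=1 .
\end{align}
The function $\Theta_c$ is constant on $\ell_0$ beyond $x_1$, so $\Theta_c(x_1)=0$ by Equation \eqref{far}.

\paragraph{Step 3: The Maximum Principle}
Fix $c$ and a large circle $C_L$ as in Equation \eqref{far}. Let $K\subset\Pi$ be a closed polar rectangle with good sides that contains $x_0$ in its interior. We choose its outer side on $C_L$ and its other three sides in $N_c$. Then $|\Theta_c|\le\sup_{C_L}|\Theta_c|$ on $\partial K$.

Divide $K$ into cells by a grid of good circles and rays that includes $\ell_0$. We can arrange that $\bar Q$ oscillates by less than $t/2$ on the boundary of every cell. To see this, split each polar coordinate range into strips of width $\delta$, and choose in each strip a good line with
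\[
\delta\int_{\text{line}}|\nabla\bar Q|^2\lesssim\int_{\text{strip}}|\nabla\bar Q|^2 .
\]
The right-hand side tends to zero with $\delta$, uniformly over the strips, so the Cauchy--Schwarz inequality controls the oscillation on these lines. On $\ell_0\cap K$ and $\partial K$ we use uniform continuity.

For large $j$ we have $|Q_j-\bar Q|<t/2$ on the grid, so $Q_j(x_0)>3t$. By the maximum principle, a path in $\{Q_j>3t\}\cap K$ joins $x_0$ to $\partial K$. This path touches the boundary of every cell that it meets, so $\bar Q>2t$ on all of those boundaries. Their union is connected, and $\Theta_c$ is constant on it. It follows that $|\Theta_c(x_0)|\le\sup_{C_L}|\Theta_c|$. Letting $L\to\infty$ gives $\Theta_c(x_0)=0$, which contradicts Equation \eqref{one}.
\end{proof}

\section{Conditional Liouville Theorems}

We now turn the two propositions into estimates for $S$ and $P$, and deduce the results stated in the introduction.

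\subsection{The Whole Space}

\begin{lemma}\label{SLEMMA}
For every $\eta>0$ there is $C_\eta$ such that $S(R)\le\eta T(R)+C_\eta R^{-1}$ for all $R\ge1$.
\end{lemma}

\begin{proof}
We first claim that there is $s_\eta$ such that, whenever $s=M(R)\ge s_\eta$,
\begin{align}\label{band}
\frac{s^2}R\le\eta\int_{|x|>R}|\nabla u|^2\left(\mathbf 1_{\{0.9s<|\Gamma|<s\}}+\left(\frac R{|x|}\right)^{\frac14}\right)\dd x .
\end{align}
Otherwise this fails along a sequence $R_j$ with $\lambda_j:=M(R_j)\to\infty$, and then $R_j\to\infty$. Changing the sign of $u_\theta$ is a symmetry of the equations. After passing to a subsequence, we may thus assume that $\lambda_j$ is a maximum of $\Gamma$ rather than of $-\Gamma$. The failure of Equation \eqref{band} gives Equation \eqref{bound} with $G=\{|x|>1\}$, so we may pass to a blow-down limit. Since $\Gamma_j\to\bar\Gamma$ locally uniformly, weak lower semicontinuity gives
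\begin{align}\label{finite}
\int_{\{0.9<\bar\Gamma<1\}}|\nabla v|^2\dd x\le\eta^{-1}.
\end{align}

For large $j$, the set $\{\Gamma_j>0.99\}$ avoids the axis and the inner boundary $|x|=1/R_j$, and it contains a point with $|x|\le1$. By the maximum principle, the component of that point is unbounded. So for each $L>2$ this set contains a path in $\{2\le|x|\le L\}$ joining $C_2$ to $C_L$. For large $j$ the path lies in $\{\bar\Gamma>0.98\}$. The compact set $C_2\cap\{\bar\Gamma\ge0.98\}$ meets only finitely many components of $\{\bar\Gamma>0.95\}$, so one of them is unbounded. Proposition \ref{SWIRL} now contradicts Equation \eqref{finite}, and the claim is proved.

To sum over scales, let $R_k=2^kR$, $s_k=M(R_k)$, and
\[
I=\{0\}\cup\{k\ge1:\ 0.9s_k>s_{k-1}\}.
\]
If $k\notin I$, then $s_k^2/R_k\le\frac23s_{k-1}^2/R_{k-1}$. Hence $S(R)\le3\sum_{k\in I}s_k^2/R_k$. The terms with $s_k<s_\eta$ add up to at most $2s_\eta^2/R$. To the others we apply Equation \eqref{band}. The intervals $(0.9s_k,s_k)$ with $k\in I$ are pairwise disjoint, and $\sum_{R_k<|x|}(R_k/|x|)^{1/4}\le7$. Therefore
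\[
S(R)\le24\eta\,T(R)+6s_\eta^2R^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{FIRST}]
In the whole space $Q\le0$, so $P=0$. Equation \eqref{hardy} follows from Lemma \ref{VIRIAL} with $\tau$ small, and then from Lemma \ref{SLEMMA}.

Suppose that Equation \eqref{reverse} holds along a sequence. Taking $\eta=1/(2\Lambda)$ in Equation \eqref{hardy}, we find $T(R)\lesssim R^{-1}$ along that sequence. For these radii, Hardy's inequality and Lemma \ref{PRESSURE} give
\[
\nor u_{\mathrm L^2(A_R)}\lesssim R^{\frac12},\qquad \nor Q_{\mathrm L^2(A_R)}\lesssim R^{-\frac12}.
\]
Let $\phi$ be a standard cut-off equal to one on $B_R$ and supported in $B_{2R}$. Testing Equation \eqref{NS} with $\phi u$ yields
\begin{align}\label{energy}
\int_{\R^3}\phi|\nabla u|^2\dd x=\int_{A_R}\left(Q\,u\cdot\nabla\phi+\tfrac12|u|^2\Delta\phi\right)\dd x\lesssim R^{-1}.
\end{align}
Hence $\nabla u\equiv0$, and so $u\equiv0$.
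\end{proof}

\subsection{Exterior Domains}

Here the estimates also involve the scales below $R$, through
\begin{align*}
\tilde T(R):=\int|\nabla u|^2\min\{1,|x|/R\}^{\frac32}\dd x=\frac32R^{-\frac32}\int_0^R\rho^{\frac12}\,T(\max\{\rho,1\})\dd\rho .
\end{align*}

\begin{lemma}\label{PLEMMA}
For every $\eta>0$ there is $C_\eta$ such that $P(R)\le\eta\tilde T(R)+C_\eta R^{-1}$ for all $R\ge1$.
\end{lemma}

\begin{proof}
We claim that there is an integer $n$ such that, for all $\rho\ge1$,
\begin{align}\label{Qlocal}
\frac1{\rho^2}\int_{A_\rho}Q_+\dd x\le\eta\int|\nabla u|^2\,w(|x|/\rho)\dd x+2^n\,\frac{M(2^n\rho)^2+1}\rho .
\end{align}
Otherwise, for each $j$, this fails with $n=j$ at some $\rho=R_j$. Define $\lambda_j$ by setting the left-hand side equal to $\lambda_j^2/R_j$. Then $\lambda_j\to\infty$, and $R_j\to\infty$ because $Q$ is bounded. The corresponding blow-down sequence satisfies Equation \eqref{bound} with $G=\R^3\setminus\{0\}$. In addition,
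\[
\int_{A_1}(Q_j)_+\dd x=1,\qquad \Gamma_j^2\le2^{-j}\ \text{ for }|x|\le2^j .
\]
Its limit has $\bar\Gamma\equiv0$ and $\int_{A_1}\bar Q_+\dd x=1$, contrary to Proposition \ref{HEAD}.

Multiply Equation \eqref{Qlocal} by $\min\{1,\rho/R\}^2$ and sum over $\rho=1,2,4,\dots$. The sum of the left-hand sides is comparable to $P(R)$. On the right-hand side, summing geometric series gives
\begin{align*}
\sum_\rho\min\{1,\rho/R\}^2\,w(|x|/\rho)\lesssim\min\{1,|x|/R\}^{\frac32}.
\end{align*}
Since $M$ is nondecreasing, we obtain $P(R)\lesssim\eta\tilde T(R)+C_n(S(R)+R^{-1})$. We finish by applying Lemma \ref{SLEMMA} with $\eta/C_n$ in place of $\eta$, and using $T\le\tilde T$.
\end{proof}

Lemmas \ref{VIRIAL}, \ref{SLEMMA}, and \ref{PLEMMA} together show that, for every $\eta>0$,
\begin{align}\label{hardy2}
E(R)\le\eta\,\tilde T(R)+C_\eta R^{-1},\qquad\forall R\ge2 .
\end{align}

\begin{proof}[Proof of Theorem \ref{SECOND}]
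We use the following consequence of the interior Stokes estimates (see \cite{ST}) and a standard bootstrap. A bound for a solution of Equation \eqref{NS} in $H^1$ or in $\mathrm L^\infty$ on an annulus gives a $C^1$ bound on any smaller annulus.

If $|u|=O(|x|^{-1})$, we apply this to $Ru(Rx)$ and get $|\nabla u|=O(|x|^{-2})$. Thus $T(R)\lesssim R^{-1}$, and Equation \eqref{reverse} holds.

Conversely, assume Equation \eqref{reverse} for all large $R$, and let
\[
N(L)=\sup_{1\le R\le L}R\,T(R)<\infty .
\]
The formula for $\tilde T$ gives $R\,\tilde T(R)\le3N(R)$. Taking $\eta=1/(6\Lambda)$ in Equation \eqref{hardy2}, we find $N(L)\le\frac12N(L)+C$ with $C$ independent of $L$. Therefore $T(R)\lesssim R^{-1}$. By Hardy's inequality, the functions $Ru(Rx)$ are bounded in $H^1(\{1<|x|<8\})$, and so $|u|=O(|x|^{-1})$. If $u$ vanishes on the boundary of a body, Equation \eqref{energy} holds with the fluid domain in place of $\R^3$, and $u\equiv0$.
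\end{proof}

\begin{proof}[Proof of Corollary \ref{THIRD}]
For (b), the hypothesis gives $\tilde T(R)\lesssim R^{1-2a}$. Equation \eqref{hardy2} then gives $E(R)=o(R^{1-2a})$.

For (a), it suffices to prove Equation \eqref{reverse} for all large $R$. Let $R_k=2^kR$ and $\mu_k=\sup_{|x|\ge R_k}|u|$, and let $J=\{k:\mu_k>\mu_{k+1}\}$. Since $\mu_k\to0$, each nonzero $\mu_k$ equals $\mu_{k'}$ for the first $k'\ge k$ in $J$. Hence
\begin{align*}
T(R)\lesssim\sum_{k\ge0}\mu_k^2R_k\le2\sum_{k\in J}\mu_k^2R_k .
\end{align*}
For $k\in J$, the value $\mu_k$ is attained at a point of $\overline{A_{R_k}}$. By the gradient bound, $|u|\ge\mu_k/2$ on the outward half-ball of radius $R_k/(2\Lambda+1)$ about that point. These half-balls have bounded overlap, so the last sum is $\lesssim E(R)$.
\end{proof}

\appendix

\section{Compactness of Blow-Down Sequences}

In this section we prove Lemma \ref{COMPACT}. We write $\omega_j=\curl v_j$ and $p_j=Q_j-\frac12|v_j|^2$, and we pass to subsequences without comment.

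\subsection{The Velocity and the Head Pressure}

Since $\int_0^\rho w\le\frac43\rho w(\rho)$, integration by parts in the radial variable gives the weighted Hardy inequality
\begin{align*}
\int_{|x|>\rho_0}\frac{|v_j|^2}{|x|^2}\,w(|x|)\dd x\le\frac{64}9\int_{|x|>\rho_0}|\nabla v_j|^2\,w(|x|)\dd x,\qquad \rho_0\ge\frac1{R_j}.
\end{align*}
So $v_j$ is bounded in $H^1_{loc}(G)$, and the estimates for $v$ in (i) follow from the Sobolev inequality on annuli.

Lemma \ref{PRESSURE} holds for $v_j$, with the additive constant $1$ replaced by $1/\lambda_j$. It shows that $Q_j$, and hence $p_j$, is bounded in $\mathrm L^2_{loc}(G)$. It also shows that $|\fint_{\partial B_\rho}Q_j|\lesssim\rho^{-3/4}$ for $\rho\ge1$. Next, $-\Delta p_j=\div(v_j\cdot\nabla v_j)$, and $v_j\cdot\nabla v_j$ is bounded in $\mathrm L^{3/2}_{loc}$. By interior elliptic estimates, $p_j$ and $Q_j$ are bounded in $W^{1,3/2}_{loc}(G)$. Therefore $Q_j\to\bar Q$ and $v_j\to v$ strongly in $\mathrm L^2_{loc}(G)$.

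Passing to the limit in $\nabla Q_j=v_j\times\omega_j-\lambda_j^{-1}\curl\omega_j$ gives
\[
\nabla\bar Q=v\times\bar\omega .
\]
In cylindrical components, this is Equation \eqref{euler}. H\"older's inequality, the Sobolev--Poincar\'e inequality, and the bound on the spherical means give the estimates for $\bar Q$ in (i).

For (iii), we use the one-dimensional inequality
\[
\nor f_{\mathrm L^\infty}^{3/2}\lesssim\nor f_{\mathrm L^{3/2}}^{1/2}\nor f_{W^{1,3/2}} .
\]
Apply it to $f=Q_j-\bar Q$ on the coordinate lines of a compact polar rectangle, and integrate in the other coordinate. The result tends to zero, and a diagonal argument gives (iii).

\subsection{The Swirl and the Stream Function}

Reflect $\Gamma_j$ evenly across the axis in the $(r,z)$-plane. Its planar Dirichlet integral is locally bounded, because $|\nabla\Gamma_j|\le r|\omega_j|$. By the maximum and minimum principles, and because $\Gamma_j=0$ on the axis, its oscillation on a disc is at most its oscillation on the boundary of that disc. The Courant--Lebesgue lemma then gives local equicontinuity up to the axis, so $\Gamma_j$ converges locally uniformly.

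As functions on $\R^3$, the $\psi_j$ satisfy $|\nabla\psi_j|\le r|v_j|$. They vanish on the upper half-axis and are $O(1/(\lambda_jR_j))$ on the lower one. By Morrey's inequality for $W^{1,6}$, they converge locally uniformly to a function $\bar\psi$ that vanishes on the axis. The same inequality on the ball $B$ of radius $2r$ about $(0,0,z)$ gives
\[
|\bar\psi(r,z)|\lesssim r^{\frac32}\nor v_{\mathrm L^6(B)} .
\]
This proves (ii).

\subsection{Square Integrability of $\nabla\bar Q$}

It is clear that $\bar\Gamma,\bar\psi\in W^{1,2}_{loc}(\Pi)$. Since $\nabla\bar Q=v\times\bar\omega$, it remains to show that $v$ is locally bounded in $\Pi$. Let $\bar p=\bar Q-\frac12|v|^2$. In cylindrical coordinates, the equation $-\Delta\bar p=\sum_{i,k}\partial_iv_k\,\partial_kv_i$ reads
\begin{align*}
(\partial_r^2+\partial_z^2)\bar p=2\left(\partial_rv_r\,\partial_zv_z-\partial_zv_r\,\partial_rv_z\right)-\frac{\partial_r\bar p}r-\frac{2v_r^2}{r^2}+\frac{\partial_r(v_\theta^2)}r .
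\end{align*}
The last three terms lie in $\mathrm L^{3/2}_{loc}(\Pi)$. Wente's lemma \cite{We} states that, for $f,g\in W^{1,2}$ on a disc, the solution of $\Delta h=\det\nabla(f,g)$ with zero boundary values is continuous. Hence $\bar p$ is continuous in $\Pi$.

Finally, every point of $\Pi$ lies inside a polar rectangle on whose boundary $Q_j\to\bar Q$ uniformly. By the maximum principle for $Q_j$, the function $\bar Q$ is locally bounded above. Therefore $|v|^2=2(\bar Q-\bar p)$ is locally bounded, which completes the proof of (iv). \qed

\end{document}
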